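\documentclass[12pt]{amsart}
\usepackage{latexsym, amssymb, amsmath}

\newtheorem{rema}{Remark}[section]
\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{defi}[rema]{Definition}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{corol}[rema]{Corollary}
\newtheorem{exam}[rema]{Example}
\newtheorem{rmk}[rema]{Remark}
\numberwithin{equation}{section}

\newcommand{\pf}{{\it Proof:}\hspace{2ex}}
\newcommand{\epfv}{\hspace{1em}$\Box$\vspace{1em}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cNcs}{{${\mathcal N}$CS} }
\newcommand{\cNsf}{{{\mathcal N}Sym}}
\newcommand{\cQf}{{{\mathcal Q}Sym}}
\newcommand{\la}{\langle}
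\newcommand{\ra}{\rangle}
\newcommand{\bG}{\bar\Gamma}

\title[Kernel and Separation Theorems for Labeled Rooted Trees]
{Kernel and Separation Theorems for the Noncommutative Symmetric
System over Labeled Rooted Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
W. Zhao constructed a noncommutative symmetric (${\mathcal N}$CS) system
over the Grossman-Larson Hopf algebra of $W$-labeled rooted trees, and
from it a specialization $\cT_W$ of noncommutative symmetric functions.
We determine the kernel of $\cT_W$ and the image of its dual for every
$W$ and over every commutative ring. We then show that, in
characteristic zero, a product of three generating functions of the
system separates all labeled rooted forests, and that three is optimal.
We also prove that the order quasi-symmetric function of a labeled
rooted tree of any size, truncated to five variables, is irreducible and
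determines the tree. For unlabeled trees this holds over every field,
and five is the least number of variables for which the irreducibility
does. Finally, we lift the system to trees with strict and weak edges
and prove the conjecture of Aval, Djenabou and McNamara that such rooted
trees are distinguished by their $(P,\omega)$-partition enumerators.
\end{abstract}

\maketitle

\section{\bf Introduction}\label{S1}

Let $K$ be a commutative $\bQ$-algebra and $A$ an associative
$K$-algebra, both with unit. A {\it \cNcs $($noncommutative symmetric$)$
system} over $A$ (see Definition \ref{Main-Def}) consists of five power
series which are related in the same way as the generating functions of
the elementary, complete and power sum NCSFs (noncommutative symmetric
functions) of \cite{G-T}. Each such system comes from a unique
homomorphism to $A$ from the algebra $\cNsf$ of NCSFs (\cite{Z2}).

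For any non-empty $W\subseteq\bN^+$, Zhao \cite{Z3} constructed a \cNcs
system $\Omega_\bT^W=(\tilde f,\tilde g,\tilde d,\tilde h,\tilde m)$
over the Grossman-Larson Hopf algebra $\cH_{GL}^W$ (\cite{GL}) of
$W$-labeled rooted trees. His main theorem (see Theorem \ref{Zhao})
provides graded Hopf algebra homomorphisms
$$
\cT_W:\cNsf\to\cH_{GL}^W,\qquad \cT_W^*:\cH_{CK}^W\to\cQf,
$$
where $\cH_{CK}^W$ is the Connes-Kreimer Hopf algebra of $W$-labeled
rooted forests and $\cQf$ is that of quasi-symmetric functions. It leaves
open how much information these two maps keep.

For the first map, it was suggested at the end of Section $4$ of
\cite{Z3} that $\cT_W$ is always injective. In characteristic zero this
was proved for $W=\bN^+$ by Zhao \cite{Z4} and for $W=\{1\}$ by Hoffman
\cite{H2}. The second map sends a forest to its weighted order
quasi-symmetric function. For $W=\{1\}$, Zhao \cite{Z1} asked whether
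this function determines the forest, and Hasebe and Tsujie \cite{HT}
proved that it does. For another proof see \cite{Zh}, and for an
extension to series-parallel posets see \cite{LW}. All these proofs use
a number of variables that grows with the forest. Aval, Djenabou and
McNamara \cite[Conjecture 1.3]{ADM} conjectured that the theorem remains
true when each edge of a rooted tree is independently declared strict or
weak. They proved this for the so-called fair trees, and further special
families of labeled posets were treated in \cite{AAM}.

In this paper, we strengthen Zhao's theorem in three ways. First, over
any commutative ring, we show that the kernel of $\cT_W$ is generated by
the elementary NCSFs $\Lambda_m$ for which $m$ is not a sum of elements
of $W$ (see Theorem \ref{Kernel}). So the suggestion above holds exactly
when $1\in W$.

Secondly, we find all fields and label sets for which $\cT_W^*$
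separates the $W$-labeled forests (see Theorem \ref{Criterion}), and
show that a bounded part of $\cT_W^*$ already does so. To be precise,
assume that the characteristic divides no label. Then the coefficients
of the single product $\tilde g(z)\tilde f(-y)\tilde g(x)$ at distinct
forests are distinct, whereas all products of two factors $\tilde f$,
$\tilde g$ together do not separate the forests (see Theorem
\ref{Three}). The order quasi-symmetric function itself corresponds to
products of $\tilde g$ alone. We prove that {\it its truncation to five
variables is absolutely irreducible for every labeled rooted tree and
separates all labeled rooted forests} (see Theorems \ref{Irred} and
\ref{Five}). We know of no earlier bound independent of the tree, even
for $W=\{1\}$. In that case the result holds over every field, and the
irreducibility is false in four variables in characteristic $2$.

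Thirdly, we lift all five components of $\Omega_\bT^W$ to rooted trees
with strict and weak edges (see Theorem \ref{Signed}), and show that the
dual of the resulting specialization still separates forests (see
Theorem \ref{Signed-Sep}). The case $W=\{1\}$ is the full conjecture of
Aval, Djenabou and McNamara quoted above (see Corollary \ref{ADM}).

The paper is arranged as follows. In Section \ref{S2}, we fix notation,
state Zhao's theorem and prove two elementary lemmas. In Section
\ref{S3}, we compute the kernel of $\cT_W$. Section \ref{S4} contains
the separation criterion and the theorem on three factors, and Section
\ref{S5} the theorems on five variables. In Section \ref{S6}, we treat
trees with strict and weak edges.

Finally, we make two remarks. First, the plan of separating rooted trees
by irreducibility and unique factorization is taken from Gordon and
McMahon \cite{GM} and from \cite{HT}. The main new ingredients here are
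the irreducibility proofs in Sections \ref{S5} and \ref{S6}. Secondly,
we do not decide whether the order quasi-symmetric function separates
rooted forests in three or four variables (see Remark \ref{Open}).

\section{\bf The \cNcs System over the Grossman-Larson Hopf Algebra}
\label{S2}

In this section, we first recall the \cNcs systems and the one
constructed in \cite{Z3}. We then describe the products of its first two
components. Throughout, $K$ is a non-zero commutative ring with unit.

\begin{defi}\label{Main-Def} $($\cite{Z2}$)$
Suppose $\bQ\subseteq K$. A \cNcs system over a $K$-algebra $A$ is a
$5$-tuple $(f,g,d,h,m)$ of elements of $A[[t]]$ with $f(0)=1$ and
\begin{align}
&f(-t)g(t)=g(t)f(-t)=1,\label{UE-1}\\
&e^{d(t)}=g(t),\label{UE-2}\\
&g'(t)=g(t)h(t)=m(t)g(t).\label{UE-3}
\end{align}
\end{defi}

Let $\cNsf$ be the free associative $K$-algebra on $\Lambda_m$
$(m\geq1)$, with $\Lambda_m$ of degree $m$. Set
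$\lambda(t)=1+\sum_{m\geq1}t^m\Lambda_m$ and
$\sigma(t)=\lambda(-t)^{-1}=\sum_{m\geq0}t^mS_m$. The $S_m$ $(m\geq 1)$
also generate $\cNsf$ freely, and $\cNsf$ is a graded Hopf algebra with
$\Delta\sigma(t)=\sigma(t)\otimes\sigma(t)$. For any \cNcs system over
$A$, there is a unique algebra homomorphism $\cNsf\to A$ sending
$\lambda,\sigma$ to $f,g$. It is a homomorphism of Hopf algebras if $A$
is a Hopf algebra and $\Delta g(t)=g(t)\otimes g(t)$.

The graded dual of $\cNsf$ is $\cQf$ (\cite{G-T}, \cite{MR}), the basis
dual to the products $S_{\alpha_1}\cdots S_{\alpha_k}$ being
$$
M_\alpha=\sum_{i_1<\cdots<i_k}x_{i_1}^{\alpha_1}\cdots x_{i_k}^{\alpha_k}.
$$
For $P\in\cQf$, we write $P_N=P(x_1,\dots,x_N,0,0,\dots)$.

\vskip2mm
{\bf Notation:}
\begin{enumerate}
\item $\bF^W$ is the set of isomorphism classes of finite rooted forests
with vertices labeled by elements of $W$. Forests may be empty, but
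trees may not.
\item The label $w(v)$ of a vertex $v$ is its {\it weight}. We write
$v(F)$ for the number of vertices of $F$ and $|F|$ for their total
weight.
\item For a tree $T$, $w_T$ is the weight of the root and $B_-(T)$ is
the forest left when the root is deleted.
\item The {\it height} of a vertex is its distance to the root of its
component. The height of a forest is the largest height of a vertex.
A {\it chain} is a tree with a single leaf.
\item A {\it trunk} of $F$ is a set $R$ of vertices, possibly empty,
which is closed under taking parents. Both $R$ and $F\setminus R$ are
viewed as labeled forests.
\end{enumerate}

The Hopf algebra $\cH_{CK}^W$ is the free $K$-module on $\bF^W$, graded
by weight. Its product is the disjoint union and its coproduct is
$\Delta F=\sum_R(F\setminus R)\otimes R$, summed over the trunks of $F$.
We let $\cH_{GL}^W$ be its graded dual and $\{\cV_F\}$ the dual basis.
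Thus
\begin{align}\label{Product}
\la ab,F\ra=\sum_R\la a,F\setminus R\ra\,\la b,R\ra .
\end{align}
When $\bQ\subseteq K$, this is the Grossman-Larson Hopf algebra by
\cite{H1} and \cite{F}, and our $\cV_F$ is the element
$\cV_{B_+(F)}$ of \cite{Z3}.

Let $\theta_F$ be the linear coefficient of the order polynomial of $F$.
For a chain $T$, let $\beta_T$ be the weight of its leaf.

\begin{theo}\label{Zhao} $($\cite{Z3}$)$
Suppose $\bQ\subseteq K$. The series defined by
\begin{gather*}
\tilde f(-t)=\sum_{F\text{ edgeless}}(-1)^{v(F)}t^{|F|}\cV_F,\qquad
\tilde g(t)=\sum_Ft^{|F|}\cV_F,\\
\tilde d(t)=\sum_F\theta_F\,t^{|F|}\cV_F,\\
\tilde h(t)=\sum_{T\text{ chain}}\beta_T\,t^{|T|-1}\cV_T,\qquad
\tilde m(t)=\sum_{T\text{ tree}}w_T\,t^{|T|-1}\cV_T
\end{gather*}
form a \cNcs system $\Omega_\bT^W$ over $\cH_{GL}^W$. The algebra
homomorphism $\cT_W:\cNsf\to\cH_{GL}^W$ sending $\lambda,\sigma$ to
$\tilde f,\tilde g$ is a homomorphism of graded Hopf algebras.
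\end{theo}

Since $\tilde f$ and $\tilde g$ have integer coefficients, $\cT_W$ is
defined over $\bZ$, and hence over every $K$. We set
$\Gamma(F)=\cT_W^*(F)\in\cQf$ and
\begin{align*}
\Gamma_N(F)&=\la\tilde g(x_1)\cdots\tilde g(x_N),F\ra,\\
\bG_N(F)&=\la\tilde f(-x_1)\cdots\tilde f(-x_N),F\ra .
\end{align*}
By the duality above, $\Gamma_N(F)=\Gamma(F)_N$. The pairing of $F$ with
any product of factors $\tilde f$, $\tilde g$ is determined by
$\Gamma(F)$, since the coefficients of such a product lie in the image
of $\cT_W$. By Eq.\,(\ref{Product}), this pairing is multiplicative on
disjoint unions of forests.

Iterating Eq.\,(\ref{Product}), we get
\begin{align}\label{Sum}
\Gamma_N(F)=\sum_c\prod_vx_{c(v)}^{w(v)},
\end{align}
where $c$ runs over the maps from the vertices to $\{1,\dots,N\}$ with
$c(v)\leq c(u)$ whenever $v$ is a child of $u$. The same sum with strict
inequalities equals $(-1)^{v(F)}\bG_N(F)$. So the $\bG_N(F)$ are also
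the truncations of an element $\bG(F)\in\cQf$. For $W=\{1\}$, compare
\cite{H2}. Note that, for $N\geq1$, $\Gamma_N(F)$ is homogeneous of
degree $|F|$ and contains $x_N^{|F|}$ with coefficient $1$.

\begin{lemma}\label{Basic}
$(a)$ For any tree $T$ and any series $a$ with coefficients in
$\cH_{GL}^W$, we have
\begin{align}
\la a\,\tilde g(x),T\ra&=\la a,T\ra+x^{w_T}\la a\,\tilde g(x),B_-(T)\ra,
\label{Rec-g}\\
\la a\,\tilde f(-x),T\ra&=\la a,T\ra-x^{w_T}\la a,B_-(T)\ra.
\label{Rec-f}
\end{align}

$(b)$ Let $F$ have height $k-1$, and let $\alpha_i$ be the total weight
of its vertices of height $i-1$. Then $\bG_N(F)=0$ for $N<k$. For
$N\geq k$, the leading term of $\bG_N(F)$ in the lexicographic order
with $x_N>\cdots>x_1$ is
$\pm x_N^{\alpha_1}x_{N-1}^{\alpha_2}\cdots x_{N-k+1}^{\alpha_k}$.
\end{lemma}

\pf $(a)$ A non-empty trunk of $T$ is the union of the root with a trunk
of $B_-(T)$, and it is edgeless only when it is the root alone. Now
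apply Eq.\,(\ref{Product}).

$(b)$ A strict map $c$ satisfies $c(v)\leq N-\text{height}(v)$ for all
$v$. So there is no such map if $N<k$. If $N\geq k$, equality everywhere
defines a strict map, and any other one gives a smaller monomial.
\epfv

Part $(b)$ is a weighted form of the result of McNamara and Ward
\cite{MW} on jump sequences. When $K$ is a field, we write $P\sim P'$ if
$P$ is a non-zero scalar multiple of $P'$.

\begin{lemma}\label{Stable}
Let $K$ be a field and $P,P'\in\cQf$ non-zero and homogeneous. If
$P_{N+1}/P_N=P'_{N+1}/P'_N$ for all large $N$, then $P\sim P'$.
\end{lemma}

\pf For large $N$, the rational function $P_N/P'_N$ does not depend on
$N$. Hence $P_{2N}P'_N=P'_{2N}P_N$. By quasi-symmetry and homogeneity,
the part of $P_{2N}$ of highest degree in $x_{N+1},\dots,x_{2N}$ is
$P_N(x_{N+1},\dots,x_{2N})$, and likewise for $P'$. Comparing these
parts, we see that $P_N/P'_N$ is unchanged when its variables are
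replaced by a disjoint set of variables. So it is a constant.
\epfv

\section{\bf The Kernel of the Specialization $\cT_W$}\label{S3}

In this section, we find all relations among the coefficients of
$\tilde f(t)$. Let $\Sigma_W\subseteq\bN^+$ be the additive semigroup
generated by $W$, and $\cC_W$ the set of compositions with all parts in
$\Sigma_W$. Let $J_W$ be the two-sided ideal of $\cNsf$ generated by the
$\Lambda_m$ with $m\in\bN^+\setminus\Sigma_W$.

\begin{theo}\label{Kernel}
For any $K$ and any non-empty $W\subseteq\bN^+$, we have

$(a)$ the kernel of $\cT_W$ is $J_W$, and its image is a direct summand
of the $K$-module $\cH_{GL}^W$.

$(b)$ the image of $\cT_W^*$ is the span of the $M_\alpha$ with
$\alpha\in\cC_W$.

In particular, $\cT_W$ is injective iff $\cT_W^*$ is surjective iff
$1\in W$.
\end{theo}

\pf No forest has weight in $\bN^+\setminus\Sigma_W$, so $\cT_W(J_W)=0$.
For $\beta=(\beta_1,\dots,\beta_l)$, set
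$\Lambda_\beta=\Lambda_{\beta_l}\cdots\Lambda_{\beta_1}$. Then
$\cNsf=A_W\oplus J_W$, where $A_W$ has the basis
$\{\Lambda_\beta\,|\,\beta\in\cC_W\}$.

For each $\alpha\in\cC_W$, choose a forest $F_\alpha$ whose vertices of
height $i-1$ have total weight $\alpha_i$ for all $i$. To get one, write
each $\alpha_i$ as a sum of elements of $W$, take one vertex for each
summand, and for $i\geq2$ attach these vertices to one vertex of the
preceding level.

Let $\alpha,\beta\in\cC_W$ be compositions of $n$. Up to sign,
$\la\cT_W(\Lambda_\beta),F_\alpha\ra$ is the coefficient of
$x_n^{\beta_1}x_{n-1}^{\beta_2}\cdots$ in $\bG_n(F_\alpha)$. By Lemma
\ref{Basic}, $(b)$, it is $0$ if $\beta$ is lexicographically larger
than $\alpha$, and $\pm1$ if $\beta=\alpha$. So the matrix of these
pairings is invertible over $K$. In other words, if $\pi$ is the
coordinate projection of $\cH_{GL}^W$ onto the span of the
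$\cV_{F_\alpha}$, then $\pi\circ\cT_W$ maps $A_W$ isomorphically onto
that span. This proves $(a)$.

The invertibility also shows that the $\cT_W^*(F_\alpha)$ form a basis
of the annihilator of $J_W$ in $\cQf$, which is therefore the image of
$\cT_W^*$. Now $S_m$ is a linear combination of monomials of degree $m$
in the $\Lambda_i$, and vice versa. If $m\notin\Sigma_W$, each such
monomial has a factor with index outside $\Sigma_W$. So $J_W$ is also
generated by the $S_m$ with $m\in\bN^+\setminus\Sigma_W$, and $(b)$
follows.
\epfv

For example, when $W=\{2,3\}$, the only relation is
$\cT_W(\Lambda_1)=0$. Over a field of characteristic zero, the
injectivity for $1\in W$ can also be deduced from \cite{H2}.

\section{\bf Separation of Labeled Rooted Forests}\label{S4}

In this section, $K$ is a field of characteristic $p\geq0$. We first
decide when $\Gamma(F)$ determines $F$. We then find how many factors
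$\tilde f$, $\tilde g$ are needed for this.

\begin{theo}\label{Criterion}
The map $F\mapsto\Gamma(F)$ is injective on $\bF^W$ iff $p=0$ or no
ratio of two distinct elements of $W$ is a power of $p$.
\end{theo}

\pf Suppose $p>0$ and $m,p^em\in W$ with $e\geq1$. Then $p^e$ isolated
vertices of weight $m$ have the same image $\sum_ix_i^{p^em}$ as one
vertex of weight $p^em$. So the condition is necessary.

Assume now that it holds. Since $\Gamma(F)$ determines $\bG(F)$, it is
enough to show that $\bG(F)\sim\bG(F')$ implies $F=F'$. We use induction
on $|F|=|F'|$, the empty case being clear. For a tree $T$ and large $N$,
Lemma \ref{Basic}, $(b)$ allows us to set
$$
\rho_N(T)=\bG_N(B_-(T))/\bG_N(T)\neq0 .
$$
With $x=x_{N+1}$, Eq.\,(\ref{Rec-f}) gives
\begin{align}\label{E}
E_T:=\bG_{N+1}(T)/\bG_N(T)=1-\rho_N(T)\,x^{w_T}.
\end{align}
We consider the roots of $E_T$, as a polynomial in $x$, in an algebraic
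closure of $K(x_1,\dots,x_N)$. If $E_T$ and $E_U$ share a root, then
\begin{align}\label{Rho}
\rho_N(T)^{w_U}=\rho_N(U)^{w_T}.
\end{align}

First, Eq.\,(\ref{Rho}) cannot hold when $U$ is a component of $B_-(T)$.
Indeed, it says that
$$
\bG_N(B_-(T))^{w_U}\,\bG_N(U)^{w_T}
=\bG_N(T)^{w_U}\,\bG_N(B_-(U))^{w_T}.
$$
If $T$ has height $k$ and we set $x_i=0$ for $i>k$, then by Lemma
\ref{Basic}, $(b)$ the right side vanishes and the left side does not.
Therefore the poles in $x$ of
\begin{align}\label{Poles}
\rho_{N+1}(T)/\rho_N(T)=E_T^{-1}\prod_UE_U,
\end{align}
where $U$ runs over the components of $B_-(T)$, are exactly the roots of
$E_T$.

Secondly, fix a component $T$ of $F$. The products of the polynomials
(\ref{E}) over the components of $F$ and of $F'$ are equal. So, for some
component $T'$ of $F'$, Eq.\,(\ref{Rho}) holds with $U=T'$ for
infinitely many $N$. By setting variables to zero, it holds for all
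large $N$. Divide the equation for $N+1$ by the one for $N$ and compare
poles. By Eq.\,(\ref{Poles}), $E_T$ and $E_{T'}$ have the same set of
roots.

The number of distinct roots of $E_T$ is $w_T$ if $p=0$, and the largest
divisor of $w_T$ prime to $p$ otherwise. So our assumption gives
$w_T=w_{T'}$, and then $E_T=E_{T'}$ and $\rho_N(T)=\rho_N(T')$ for all
large $N$. By Lemma \ref{Stable}, $\bG(T)\sim\bG(T')$, and hence
$\bG(B_-(T))\sim\bG(B_-(T'))$. The induction assumption gives $T=T'$.
Canceling $\bG(T)$ and applying it once more, we get $F=F'$.
\epfv

For $W=\{1\}$, the polynomial in part $(a)$ below is, up to a change of
variables, the greedoid polynomial which Gordon and McMahon \cite{GM}
proved to distinguish rooted trees. For similar uses of Eisenstein's
criterion, see \cite{L} and \cite{LoW}.

\begin{theo}\label{Three}
$(a)$ If $p$ divides no element of $W$, then any $F\in\bF^W$ is
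determined by $\la\tilde g(z)\tilde f(-y)\tilde g(x),F\ra$.

$(b)$ For any $W$, there are distinct $F,F'\in\bF^W$ such that
$$
\la a(y)b(x),F\ra=\la a(y)b(x),F'\ra
\quad\text{for all }a,b\in\{\tilde f,\tilde g\}.
$$
\end{theo}

\pf $(a)$ Let $Q(F)\in K[y][x]$ be the value of this polynomial at
$z=1$. By Lemma \ref{Basic}, $(a)$, for any tree $T$ we have
\begin{align}\label{Rec-Q}
Q(T)=1-y^{w_T}+x^{w_T}Q(B_-(T)).
\end{align}
By induction, $Q(T)$ is monic of degree $|T|$ in $x$ and congruent to
$x^{|T|}$ modulo $y-1$. Its constant term $1-y^{w_T}$ is not divisible
by $(y-1)^2$, since $w_T\neq0$ in $K$. By Eisenstein's criterion, $Q(T)$
is irreducible.

Now, if $Q(F)=Q(F')$, unique factorization matches the components $T$ of
$F$ with the components $T'$ of $F'$ so that $Q(T)=Q(T')$. By
Eq.\,(\ref{Rec-Q}), $w_T=w_{T'}$ and $Q(B_-(T))=Q(B_-(T'))$. Induction
on the weight gives $T=T'$.

$(b)$ Give all vertices the same label $m\in W$. Write $C_k$ for the
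chain with $k$ vertices and $[G]$ for the tree with $B_-([G])=G$. Take
$$
F=C_1\sqcup[\,C_1\sqcup C_3\,],\qquad
F'=C_2\sqcup[\,[\,C_1\sqcup C_1\,]\,].
$$
The polynomial $r(G)=\sum_Ru^{v(R)}$ counting the trunks of $G$ is
multiplicative and satisfies $r([G])=1+u\,r(G)$. This gives
$$
r(F)=r(F')=(1+u)(1+u+u^2)(1+u^2+u^3),
$$
so $F$ and $F'$ have the same pairing with $\tilde g(y)\tilde g(x)$.
Both forests have six vertices, two roots, three leaves and height at
least $2$. So, with $X=x^m$ and $Y=y^m$, their pairings with
$\tilde g(y)\tilde f(-x)$, $\tilde f(-y)\tilde g(x)$ and
$\tilde f(-y)\tilde f(-x)$ are $Y^4(Y-X)^2$, $X^3(X-Y)^3$ and $0$,
respectively.
\epfv

\section{\bf Irreducibility in Five Variables}\label{S5}

In this section, we study the polynomials $\Gamma_N(F)$, which involve
the series $\tilde g$ only. Without the factor $\tilde f(-y)$, the prime
$y-1$ used above is no longer available. Instead, we show that a
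factorization in five variables would produce a curve of singular points
in $\bP^3$ which misses a plane.

Let $K$ be a field whose characteristic divides no element of $W$. We
may and do assume that $K$ is algebraically closed. Write
$\partial_i=\partial/\partial x_i$. For a tree $T$ with $w=w_T$ and
$F=B_-(T)$, Eq.\,(\ref{Rec-g}) gives
\begin{align}
\Gamma_N(T)&=\Gamma_{N-1}(T)+x_N^w\,\Gamma_N(F),\label{Rec}\\
\partial_N\Gamma_N(T)&=x_N^{w-1}D_N(T),\label{Der}
\end{align}
where $D_N(T)=w\,\Gamma_N(F)+x_N\partial_N\Gamma_N(F)$. Note that
\begin{align}\label{D0}
D_N(T)|_{x_N=0}=w\,\Gamma_{N-1}(F).
\end{align}

\begin{lemma}\label{Small}
With the notation above, we have

$(a)$ $\Gamma_2(T)$ and $\Gamma_2(F)$ have no common zero in $\bP^1$.

$(b)$ $\Gamma_3(T)$ and $\partial_3\Gamma_3(T)$ are coprime, so they
have only finitely many common zeros in $\bP^2$.

$(c)$ $\Gamma_4(T)$ is square-free.
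\end{lemma}

\pf $(a)$ By Eq.\,(\ref{Rec}), $\Gamma_1(T)=x_1^{|T|}$ vanishes at a
common zero. But $\Gamma_2(T)$ takes the value $1$ at $(0,1)$.

$(b)$ A common irreducible factor is homogeneous, and it is not a
multiple of $x_3$ since $\Gamma_2(T)\neq0$. By Eq.\,(\ref{Der}), it
divides $D_3(T)$. By Eq.\,(\ref{D0}), its restriction to $x_3=0$ is a
non-zero form of positive degree dividing both $\Gamma_2(T)$ and
$\Gamma_2(F)$. This contradicts $(a)$.

$(c)$ A repeated factor of $\Gamma_4(T)$ would restrict at $x_4=0$ to a
repeated factor of $\Gamma_3(T)$, which contradicts $(b)$.
\epfv

The main result of this section is the following theorem.

\begin{theo}\label{Irred}
Let $K$ be a field whose characteristic divides no element of $W$. For
any $W$-labeled rooted tree $T$ and any $N\geq5$, the polynomial
$\Gamma_N(T)$ is absolutely irreducible.
\end{theo}

\pf Factors of a homogeneous polynomial are homogeneous, so a proper
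factorization of $\Gamma_N(T)$ restricts to one of $\Gamma_5(T)\neq0$.
Suppose then that $\Gamma_5(T)=GH$ with $G$ and $H$ homogeneous of
positive degrees. Keep $w=w_T$ and $F=B_-(T)$.

{\it Step 1.} Write $G=\sum_iG_ix_5^i$ and $H=\sum_iH_ix_5^i$. Then
$G_0H_0=\Gamma_4(T)$, so $G_0$ and $H_0$ have the same degrees as $G$
and $H$. They are coprime by Lemma \ref{Small}, $(c)$.

We claim that $G_i=H_i=0$ for $0<i<w$. If this holds for the smaller
positive indices, then Eq.\,(\ref{Rec}) gives $G_iH_0+G_0H_i=0$. So
$G_0$ divides $G_i$, which has smaller degree. Hence $G_i=0$, and then
$H_i=0$. Comparing the coefficients of $x_5^w$, we now get
\begin{align}\label{Ideal}
\Gamma_4(F)=G_wH_0+G_0H_w .
\end{align}

{\it Step 2.} The surfaces $G_0=0$ and $H_0=0$ in $\bP^3$ contain a
common irreducible projective curve $C$. Its homogeneous coordinate ring
$K[C]$ is a domain. By $\Gamma_4(T)=G_0H_0$ and Eqs.\,(\ref{Ideal}) and
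(\ref{Rec}), we have in $K[C]$
\begin{align}\label{OnC}
\Gamma_4(T)=\partial_3\Gamma_4(T)=\partial_4\Gamma_4(T)
=\Gamma_4(F)=\Gamma_3(T)=0 .
\end{align}
Since $\Gamma_4(T)$ contains $x_4^{|T|}$ with coefficient $1$, the
projection to $(x_1:x_2:x_3)$ is defined on all of $C$ and has finite
fibers. So its image is an infinite set of zeros of $\Gamma_3(T)$. By
Lemma \ref{Small}, $(b)$, $\partial_3\Gamma_3(T)\neq0$ in $K[C]$. On the
other hand, applying $\partial_3$ to Eq.\,(\ref{Rec}) with $N=4$ gives
$$
0=\partial_3\Gamma_3(T)+x_4^w\,\partial_3\Gamma_4(F)\quad\text{in }K[C].
$$
Hence $x_4\neq0$ and $\partial_3\Gamma_4(F)\neq0$ in $K[C]$.

{\it Step 3.} The polynomial $\Gamma_4(F)$ is the product of the
$\Gamma_4(U)$ over the components $U$ of $F$, counted with repetitions.
By Eq.\,(\ref{OnC}), at least one factor is zero in $K[C]$. If two were
zero, then $\partial_3\Gamma_4(F)$ would be zero too. So exactly one
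factor vanishes, say $\Gamma_4(U)$.

By Eqs.\,(\ref{Der}) and (\ref{OnC}), $x_4^w\,\partial_4\Gamma_4(F)=0$
in $K[C]$. Since $x_4$ and the other factors of $\Gamma_4(F)$ are
non-zero, the Leibniz rule gives $\partial_4\Gamma_4(U)=0$. By
Eq.\,(\ref{Der}) for the tree $U$, we get $D_4(U)=0$ in $K[C]$.

{\it Step 4.} The curve $C$ meets the plane $x_4=0$ in some point $a$.
By Eq.\,(\ref{OnC}), Step 3 and Eq.\,(\ref{D0}) for $U$, the polynomials
$$
\Gamma_3(T),\quad\Gamma_3(F),\quad\Gamma_3(U),\quad\Gamma_3(B_-(U))
$$
all vanish at $a$. By Eq.\,(\ref{Rec}) for $T$ and for $U$, so do
$\Gamma_2(T)$ and $\Gamma_2(U)$, and hence also the multiple
$\Gamma_2(F)$ of $\Gamma_2(U)$. Lemma \ref{Small}, $(a)$ forces
$a=(0:0:1:0)$. But $\Gamma_3(T)$ does not vanish at this point, a
contradiction.
\epfv

\begin{theo}\label{Five}
Let $K$ be a field whose characteristic divides no element of $W$. Then
any $F\in\bF^W$ is determined by $\Gamma_5(F)$. Equivalently, the
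elements $\cT_W(S_{i_1}S_{i_2}S_{i_3}S_{i_4}S_{i_5})$ with $i_j\geq0$
separate $\bF^W$.
\end{theo}

\pf Suppose $\Gamma_5(F)=\Gamma_5(F')$. The polynomials $\Gamma_5(T)$
are irreducible and monic in $x_5$. So we can match the components $T$
of $F$ with the components $T'$ of $F'$ so that
$\Gamma_5(T)=\Gamma_5(T')$. Subtracting the values at $x_5=0$ and using
Eq.\,(\ref{Rec}), we get
$$
x_5^{w_T}\,\Gamma_5(B_-(T))=x_5^{w_{T'}}\,\Gamma_5(B_-(T')).
$$
For no forest is $\Gamma_5$ divisible by $x_5$, since $\Gamma_4$ is
never zero. Hence $w_T=w_{T'}$ and
$\Gamma_5(B_-(T))=\Gamma_5(B_-(T'))$. Induction on the weight gives
$T=T'$.
\epfv

The number five cannot be lowered in Theorem \ref{Irred}.

\begin{exam}\label{Sharp}
Let $W=\{1\}$ and let $T$ be the chain with five vertices. Denote by
$e_i$ the elementary symmetric polynomials in $x_1,\dots,x_4$. By
Eq.\,$(\ref{Sum})$, $\Gamma_4(T)$ is the coefficient of $t^5$ in
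$(1-e_1t+e_2t^2-e_3t^3+e_4t^4)^{-1}$. Therefore
$$
\Gamma_4(T)\equiv-2e_2e_3\pmod{e_1},
$$
and $\Gamma_4(T)$ is divisible by $e_1$ in characteristic $2$.
\end{exam}

\begin{rmk}\label{Open}
In characteristic zero, the least $N$ for which $\Gamma_N$ separates
$\bF^W$ is $3$, $4$ or $5$, by Theorem \ref{Three}, $(b)$ and Theorem
\ref{Five}. We have not been able to determine it. Example \ref{Sharp}
shows that a proof of irreducibility in fewer than five variables would
have to use the characteristic.
\end{rmk}

\section{\bf A \cNcs System over Rooted Trees with Strict and Weak Edges}
\label{S6}

In this section, we first lift $\Omega_\bT^W$ to a larger
Grossman-Larson Hopf algebra. We then prove the separation theorem for
the lifted system. We take $K=\bQ$.

Let $\pm W=W\cup(-W)$, and let the weight of a vertex be the absolute
value of its label. The Hopf algebras $\cH_{CK}^{\pm W}$ and
$\cH_{GL}^{\pm W}$ are defined as in Section \ref{S2}. We call the edge
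joining a vertex $v$ to its parent {\it strict} if the label of $v$ is
negative, and {\it weak} otherwise. A map $c$ from the vertices of $F$
to $\bN^+$ is {\it compatible} if $c(v)\leq c(u)$ whenever $v$ is a
child of $u$, with strict inequality on the strict edges. The number of
compatible maps into $\{1,\dots,N\}$ is a polynomial in $N$, as the
proof below shows. Let $\theta_F$ be its linear coefficient.

We call a tree $T$ a {\it weak hook} (resp.\ {\it strict hook}) if its
weak (resp.\ strict) edges form a path starting at the root, possibly of
length zero. In that case, $\beta_T$ (resp.\ $\gamma_T$) denotes the
weight of the last vertex of this path. Let $s(T)$ be the number of
strict edges of $T$. Summing over $\pm W$-labeled forests, we set
\begin{align*}
\hat f(-t)&=\sum_{F\text{ without weak edges}}(-1)^{v(F)}t^{|F|}\cV_F,\\
\hat g(t)&=\sum_{F\text{ without strict edges}}t^{|F|}\cV_F,\\
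\hat d(t)&=\sum_F\theta_F\,t^{|F|}\cV_F,\\
\hat h(t)&=\sum_{T\text{ weak hook}}(-1)^{s(T)}\beta_T\,t^{|T|-1}\cV_T,\\
\hat m(t)&=\sum_{T\text{ strict hook}}(-1)^{s(T)}\gamma_T\,t^{|T|-1}\cV_T.
\end{align*}
The projection $\cH_{GL}^{\pm W}\to\cH_{GL}^W$, which discards the
forests with a negative label, maps these five series to those of
Theorem \ref{Zhao}.

\begin{theo}\label{Signed}
The series $(\hat f,\hat g,\hat d,\hat h,\hat m)$ form a \cNcs system
over $\cH_{GL}^{\pm W}$. The associated map
$\hat\cT_W:\cNsf\to\cH_{GL}^{\pm W}$ is a homomorphism of graded Hopf
algebras with kernel $J_W$, and
\begin{align}\label{Signed-Sum}
\hat\cT_W^*(F)=\sum_{c\text{ compatible}}\ \prod_vx_{c(v)}^{w(v)}.
\end{align}
\end{theo}

\pf By Eq.\,(\ref{Product}), $\la\hat f(-y)\hat g(x),F\ra$ is a sum over
the trunks $R$ such that $R$ has no strict edge and $F\setminus R$ has
no weak edge. These are exactly the sets of vertices which contain the
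parent end of every weak edge and omit the child end of every strict
edge. Hence
\begin{align}\label{Two}
\la\hat f(-y)\hat g(x),F\ra
=\prod_v\left(a_v\,x^{w(v)}-b_v\,y^{w(v)}\right).
\end{align}
Here $a_v=0$ if $v$ is the child end of a strict edge, $b_v=0$ if $v$ is
the parent end of a weak edge, and all other $a_v$, $b_v$ equal $1$.

Call $v$ {\it free} if $a_v=b_v=1$. Every component of $F$ has a free
vertex, namely the end of any maximal path of weak edges starting at its
root. So, for $F\neq\emptyset$, the product (\ref{Two}) vanishes at
$x=y$. Thus $\hat f(-t)\hat g(t)=1$, and Eq.\,(\ref{UE-1}) follows since
$\hat g(t)$ is invertible.

Next, differentiate Eq.\,(\ref{Two}) in $x$ and set $x=y=t$. The result
is zero unless there is exactly one free vertex and no vertex with
$a_v=b_v=0$. The first condition makes $F$ a tree. The second says that
the weak edges form a subtree containing the root, and the free vertices
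are then the leaves of this subtree. So the two conditions say that $F$
is a weak hook. In that case, the minus signs come from the $s(F)$
vertices off the weak path, and the result is
$(-1)^{s(F)}\beta_Ft^{|F|-1}$. Hence $\hat f(-t)\hat g'(t)=\hat h(t)$.

The same argument applies to $\hat g(x)\hat f(-y)$, with strict and weak
edges interchanged and with $x^{w(v)}$ and $-y^{w(v)}$ interchanged.
Only the strict hooks survive, and the minus signs come from the $s(F)$
vertices of the strict path other than the last. Hence
$\hat g'(t)\hat f(-t)=\hat m(t)$, and Eq.\,(\ref{UE-3}) holds.

Iterating Eq.\,(\ref{Product}), we see that
$\la\hat g(x_1)\cdots\hat g(x_N),F\ra$ is the truncation of the sum in
Eq.\,(\ref{Signed-Sum}), which proves that equation. In particular,
$\la\hat g(t)^N,F\ra$ is $t^{|F|}$ times the number of compatible maps
into $\{1,\dots,N\}$. As $\hat g(t)^N=\exp(N\log\hat g(t))$, this is a
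polynomial in $N$ with linear coefficient $\la\log\hat g(t),F\ra$. So
Eq.\,(\ref{UE-2}) holds.

Finally, $\la\hat g(t),F\ra$ is multiplicative in $F$, that is,
$\Delta\hat g(t)=\hat g(t)\otimes\hat g(t)$. So $\hat\cT_W$ is a Hopf
algebra homomorphism, and it is clearly graded. Its kernel contains
$J_W$ for reasons of weight. It is contained in $J_W$ by Theorem
\ref{Kernel}, because $\hat\cT_W$ projects to $\cT_W$.
\epfv

For weights equal to $1$, the formulas for $\hat h$ and $\hat m$ are
closely related to the Murnaghan-Nakayama rule for labeled posets in
\cite{LW}. Since Eq.\,(\ref{Signed-Sum}) extends Eq.\,(\ref{Sum}), we
keep the notation $\Gamma(F)$ and $\Gamma_N(F)$ for $\hat\cT_W^*(F)$ and
its truncations.

We will use the theorem of Malvenuto and Reutenauer \cite{MR} that
$\cQf$ over $\bQ$ is a polynomial algebra, and hence a unique
factorization domain. Eq.\,(\ref{Hook}) below is a weighted form of the
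$q$-hook length formula of Bj\"orner and Wachs \cite{BW}. The use of a
primitive root of unity is suggested by Klyachko's Lie idempotent
\cite{Kl}.

\begin{propo}\label{Signed-Irred}
For any $\pm W$-labeled rooted tree $T$, $\Gamma(T)$ is irreducible in
$\cQf$.
\end{propo}

\pf Consider the ring homomorphism $\varphi:\cQf\to\bQ[[q]]$ given by
$$
\varphi(P)=\lim_{N\to\infty}P_N(q^{N-1},\dots,q,1).
$$
Setting $e=N-c$ in Eq.\,(\ref{Signed-Sum}), we get
$\varphi(\Gamma(T))=\sum_eq^{\sum_vw(v)e(v)}$. Here $e$ runs over the
maps to the non-negative integers which weakly increase away from the
root, and strictly on the strict edges.

Let $\delta_v=e(v)-e(u)$ if $v$ has parent $u$, and $\delta_v=e(v)$ if
$v$ is the root. Let $\epsilon_v=1$ if $v$ is the child end of a strict
edge, and $\epsilon_v=0$ otherwise. Then the $\delta_v$ are arbitrary
integers with $\delta_v\geq\epsilon_v$. Moreover
$\sum_vw(v)e(v)=\sum_vn_v\delta_v$, where $n_v$ is the total weight of
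$v$ and its descendants. Therefore
\begin{align}\label{Hook}
\varphi(\Gamma(T))=\prod_v\frac{q^{\epsilon_vn_v}}{1-q^{n_v}}.
\end{align}

Let $n=|T|$ and let $\zeta$ be a primitive $n$-th root of unity. Since
$n_v=n$ at the root, the rational function (\ref{Hook}) has a pole at
$\zeta$. On the other hand, $M_\alpha$ is the sum (\ref{Signed-Sum}) for
a chain with strict edges and weights $\alpha_i$. So, by
Eq.\,(\ref{Hook}), $\varphi(M_\alpha)$ is a rational function with no
pole at $\zeta$ whenever $M_\alpha$ has degree less than $n$. Hence
$\Gamma(T)$ is not a product of two elements of degree less than $n$.
As $\cQf$ is a graded domain, $\Gamma(T)$ is irreducible.
\epfv

\begin{theo}\label{Signed-Sep}
Two $\pm W$-labeled rooted forests $F$ and $F'$ satisfy
$\Gamma(F)=\Gamma(F')$ iff there is an isomorphism of rooted forests
$F\to F'$ which preserves the weights, the strict edges and the weak
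edges.
\end{theo}

\pf The condition is sufficient by Eq.\,(\ref{Signed-Sum}). For the
converse, we show by induction on $|F|$ that $\Gamma(F)\sim\Gamma(F')$
already gives such an isomorphism. The empty case is clear. By
Proposition \ref{Signed-Irred} and unique factorization, we may assume
that $F=T$ and $F'=T'$ are trees, say with
$\Gamma(T)=\kappa\,\Gamma(T')$ and $\kappa\in\bQ^\times$.

Write $B_-(T)=F_1\sqcup F_2$, where the components of $F_1$ are joined
to the root by weak edges and those of $F_2$ by strict edges. Define
$F_1'$ and $F_2'$ in the same way. Collecting the compatible maps which
send the root to $N+1$, we have
$$
\Gamma_{N+1}(T)-\Gamma_N(T)
=x_{N+1}^{w_T}\,\Gamma_{N+1}(F_1)\,\Gamma_N(F_2).
$$
For large $N$, $\Gamma_N(F_1)\Gamma_N(F_2)\neq0$, so the right side has
order exactly $w_T$ in $x_{N+1}$. The same holds for $T'$. Hence
$w_T=w_{T'}$ and
\begin{align}\label{Last}
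\Gamma_{N+1}(F_1)\,\Gamma_N(F_2)
=\kappa\,\Gamma_{N+1}(F_1')\,\Gamma_N(F_2').
\end{align}
Dividing this equation by its value at $x_{N+1}=0$, we get
$$
\Gamma_{N+1}(F_1)/\Gamma_N(F_1)=\Gamma_{N+1}(F_1')/\Gamma_N(F_1').
$$
By Lemma \ref{Stable}, $\Gamma(F_1)\sim\Gamma(F_1')$. Then
$\Gamma(F_2)\sim\Gamma(F_2')$ by Eq.\,(\ref{Last}). The induction
assumption gives isomorphisms $F_1\to F_1'$ and $F_2\to F_2'$, which
together extend to the required isomorphism $T\to T'$.
\epfv

Finally, let $(P,\omega)$ be a labeled poset whose Hasse diagram is a
rooted forest with the roots minimal. The labeling $\omega$ declares
each edge strict or weak. As in \cite{ADM}, two labeled posets are
isomorphic if some poset isomorphism respects these declarations. The
$(P,\omega)$-partition enumerator is
$K_{(P,\omega)}=\sum_c\prod_vx_{c(v)}$, summed over the order-preserving
maps $c:P\to\bN^+$ which increase strictly along the strict edges. So
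$K_{(P,\omega)}(x_1,\dots,x_N)$ is $\Gamma_N(F)$ with the variables
reversed, where $F$ is the corresponding forest with labels $\pm1$.
Theorem \ref{Signed-Sep} with $W=\{1\}$ therefore gives the following.

\begin{corol}\label{ADM}
The enumerator $K_{(P,\omega)}$ distinguishes labeled posets that are
rooted trees, or more generally rooted forests. In particular,
Conjecture $1.3$ of \cite{ADM} is true.
\end{corol}

\begin{rmk}
No fixed number of variables suffices in Theorem \ref{Signed-Sep},
because $\Gamma_N(T)=0$ whenever some path from the root has $N$ strict
edges. Note also that our arguments depend on the root. They do not
settle Conjecture $1.2$ of \cite{ADM}, which concerns all posets whose
Hasse diagrams are trees.
\end{rmk}

\end{document}
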